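\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cW{{\mathcal W}}
\def\vA{\mathbf{A}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vv{\mathbf{v}}
\def\vzero{\mathbf{0}}

\begin{document}

\title[Diagonal systems in groups of finite rank]
{Diagonal systems of equations in groups of finite rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal bound of S.~Bhakta, A.~Ostafe and
I.~E.~Shparlinski (2026) for systems of $k$ diagonal equations whose
variables run through a finite subset of a multiplicative group of finite
rank. The hypotheses, the exponent and the uniformity in the coefficients
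are unchanged. We choose the variables one at a time and observe that a
choice can be free only when the earlier variables already satisfy all $k$
equations. This treats homogeneous and inhomogeneous systems together and
needs no induction on $k$.

The same count recovers their paucity estimate for the Vinogradov system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up}
Throughout, the field $K$ is algebraically closed and has characteristic
zero, $\Gamma$ is a subgroup of $K^\ast$ of finite rank $\varrho$, and
$\cW\subseteq\Gamma$ is a finite set with $W\ge1$ elements. Given integers
$k,s\ge1$ and a matrix $\vA=(a_{j,i})$, $1\le j\le k$, $0\le i\le s$, over
$K$, we are interested in the number $M_{\vA}(\cW)$ of tuples
$(w_1,\ldots,w_s)\in\cW^s$ with
\begin{equation}\label{eq:system}
a_{j,1}w_1^j+\ldots+a_{j,s}w_s^j=a_{j,0},\qquad j=1,\ldots,k.
\end{equation}

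For one homogeneous equation with non-zero coefficients, the bound
$O(W^{\lfloor s/2\rfloor})$ is essentially due to Bourgain, Garaev,
Konyagin and Shparlinski~\cite[Corollary~16]{BGKS}. Manning, Ostafe and
Shparlinski~\cite[Lemmas~3.3 and~3.4]{MOS} have obtained the exponent
$\lfloor(s-1)/2\rfloor$ for one inhomogeneous equation, and the exponent
$\lfloor 2s/5\rfloor$ for the vanishing of the first two power sums.
Recently, Bhakta, Ostafe and Shparlinski~\cite{BOS} have found the optimal
exponent for every $k$. Here we give a simpler proof of their result.

As in all these works, the Diophantine input is a uniform bound for the
solutions without vanishing subsums of a single linear equation over
$\Gamma$. We take it from Evertse, Schlickewei and Schmidt~\cite{ESS}, and
we use no result proved in~\cite{BOS,BGKS,MOS}.

\subsection{Diagonal systems over subgroups of finite rank}
Following~\cite{BOS}, we call $\vA$ {\it non-degenerate\/} if there is no
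set $\cI\subseteq\{1,\ldots,s\}$ with $1\le\sharp\,\cI\le k$ for which the
equations
\[
\sum_{i\in\cI}a_{j,i}c_i^j=0,\qquad j=1,\ldots,\sharp\,\cI,
\]
have a common solution with all $c_i\in K^\ast$. Let $m$ be the least $j$
with $a_{j,0}\ne0$, and put $m=0$ if there is no such $j$. We
prove~\cite[Theorem~1.1]{BOS}, which reads as follows.

\begin{thm}\label{thm:main}
For every non-degenerate $\vA$, we have
\[
M_{\vA}(\cW)\ll W^{\lfloor (s-m)/(k+1)\rfloor},
\]
where the implied constant depends only on $s$ and $\varrho$.
\end{thm}

The proof in~\cite[Section~3]{BOS} starts with $m=0$. By induction on $k$,
it partitions the variables into blocks inside which all ratios take
boundedly many values, and at each step it merges blocks along the
connected components of an auxiliary graph. The case $m\ge1$ is then
deduced by a second induction, on $s$.

Our proof is a direct count, with no ratios, graphs or merging. We move the
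variables to the right-hand side of~\eqref{eq:system} one at a time. While
the vector of right-hand sides is non-zero, some remaining variable has
only $O(1)$ possible values, and we move it next. When this vector is zero,
we move any variable and pay a factor $W$. By non-degeneracy, it takes at
least $m$ steps to reach zero and at least $k+1$ steps to return to it.
Since the process ends at zero after $s$ steps, we pay at most
$(s-m)/(k+1)$ times.

That an inhomogeneous equation confines one of its variables to a bounded
set is a familiar observation, see the proof of~\cite[Lemma~3.3]{MOS}
and~\cite[Sections~3.2 and~6.3]{BOS}. The closest earlier argument is
in~\cite[Section~5.3]{BOS}, where such steps alternate with free choices
for a single equation in linear recurrence sequences. What we add is to
follow the whole vector of right-hand sides, using at each step any
equation which is inhomogeneous at that moment, and to read off the
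exponent from the spacing of its zeros.

This also gives a quick proof of the {\it paucity\/}
estimate~\cite[Theorem~1.3]{BOS}. Let $J_{s,k}(\cW)$ count the pairs of
tuples $(x_1,\ldots,x_s)$ and $(y_1,\ldots,y_s)$ in $\cW^s$ which are not
rearrangements of each other and satisfy
\begin{equation}\label{eq:vinogradov}
x_1^j+\ldots+x_s^j=y_1^j+\ldots+y_s^j,\qquad j=1,\ldots,k.
\end{equation}

\begin{thm}\label{thm:paucity}
For $1\le k<s$, we have $J_{s,k}(\cW)\ll W^{s-k+1}$.
\end{thm}

\subsection{Notation}
Both $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$, where $c$ depends at most
on $s$ and $\varrho$. We write
\[
\va_0=(a_{1,0},\ldots,a_{k,0}),\qquad
\vv_i(w)=(a_{1,i}w,a_{2,i}w^2,\ldots,a_{k,i}w^k),
\]
so that~\eqref{eq:system} becomes $\vv_1(w_1)+\ldots+\vv_s(w_s)=\va_0$.
A subsum always has at least one term.

\section{Preliminaries}

\subsection{Linear equations without vanishing subsums}
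The following is the theorem of Evertse, Schlickewei and
Schmidt~\cite[Theorem~1.1]{ESS} for the group $\Gamma^n$, whose rank is
$n\varrho$. The sharper bound of Amoroso and Viada~\cite[Theorem~6.2]{AV},
used in~\cite{BOS}, would serve equally well.

\begin{lem}\label{lem:ESS}
Let $\gamma_1,\ldots,\gamma_n\in K^\ast$. At most
$\exp\left((6n)^{3n}(n\varrho+1)\right)$ tuples
$(g_1,\ldots,g_n)\in\Gamma^n$ satisfy
$\gamma_1g_1+\ldots+\gamma_ng_n=1$ with no vanishing subsum on the
left-hand side.
\end{lem}

\subsection{Confining one variable}
In the next statement $\vA$ need not be non-degenerate.

\begin{lem}\label{lem:one}
Let $k\le s$. For each non-zero $\vb\in K^k$ there is a set
$\cE(\vb)\subseteq\Gamma$ with $O(1)$ elements, depending only on $\vb$,
$\vA$ and $\Gamma$, with the following property. If
$\cI\subseteq\{1,\ldots,s\}$ and
\[
\sum_{i\in\cI}\vv_i(w_i)=\vb,\qquad w_i\in\Gamma,
\]
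then $w_i\in\cE(\vb)$ for at least one $i\in\cI$.
\end{lem}

\begin{proof}
Fix $j$ such that the $j$th coordinate $\beta$ of $\vb$ is non-zero. For
each non-empty $\cJ\subseteq\{1,\ldots,s\}$, consider the equation
\begin{equation}\label{eq:J}
\sum_{i\in\cJ}a_{j,i}x_i^j=\beta,\qquad x_i\in\Gamma.
\end{equation}
Let $\cE(\vb)$ consist of all coordinates of all solutions without
vanishing subsums to these $2^s-1$ equations. If~\eqref{eq:J} has such a
solution, then its coefficients are non-zero. After division by $\beta$,
Lemma~\ref{lem:ESS} leaves $O(1)$ values for each $x_i^j$, and hence for
each $x_i$, as $j\le s$. Thus $\sharp\,\cE(\vb)\ll1$.

Now, given $\cI$ and $w_i$ as in the statement, take a minimal
$\cJ\subseteq\cI$ with $\sum_{i\in\cJ}a_{j,i}w_i^j=\beta$. It is non-empty
since $\beta\ne0$, and no subsum vanishes, since otherwise we could delete
that subsum. Hence $w_i\in\cE(\vb)$ for every $i\in\cJ$.
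\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $k\le s$. Indeed, for $k>s$ non-degeneracy leaves no
solutions unless $1\le m\le s$. In that case, dropping the equations with
$j>s$ preserves non-degeneracy, the value of $m$ and the exponent, which is
zero.

\subsection{Ordering the variables}\label{sec:order}
Given a solution $(w_1,\ldots,w_s)$ to~\eqref{eq:system}, we list its
indices in an order $i_1,\ldots,i_s$ as follows. Once $i_1,\ldots,i_t$ are
listed, where $0\le t\le s$, put
\begin{equation}\label{eq:remainder}
\vb_t=\va_0-\sum_{u=1}^t\vv_{i_u}(w_{i_u})
=\sum_{i\notin\{i_1,\ldots,i_t\}}\vv_i(w_i).
\end{equation}
For $t<s$, we select an unlisted index $i_{t+1}$ by this rule:
\begin{itemize}
\item if $\vb_t\ne\vzero$, take one with $w_{i_{t+1}}\in\cE(\vb_t)$, which
exists by Lemma~\ref{lem:one};
\item if $\vb_t=\vzero$, take any.
\end{itemize}
Clearly $\vb_s=\vzero$. Let
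\[
0\le t_0<t_1<\ldots<t_h=s
\]
be all the values of $t$ with $\vb_t=\vzero$. We call
$(i_1,\ldots,i_s;t_0,\ldots,t_h)$ the {\it type\/} of the solution. There
are at most $s!\,2^s$ types.

To count the solutions of a given type, choose $w_{i_1},\ldots,w_{i_s}$ in
turn. By~\eqref{eq:remainder}, the first $t$ choices determine $\vb_t$. If
$t$ is one of $t_0,\ldots,t_{h-1}$, there are at most $W$ possibilities for
$w_{i_{t+1}}$. For any other $t<s$ it lies in $\cE(\vb_t)$, so there are
$O(1)$. Hence there are $O(W^h)$ solutions of this type.

\subsection{Concluding the proof}
Non-degeneracy tells us that, for $1\le n\le k$, a sum of $n$ vectors
$\vv_i(w_i)$ with distinct indices $i$ has a non-zero entry among its first
$n$ coordinates. We use this twice.

First, for $1\le r\le h$, the vector $\vb_{t_{r-1}}-\vb_{t_r}=\vzero$ is a
sum of $t_r-t_{r-1}\ge1$ such vectors. Therefore $t_r-t_{r-1}\ge k+1$.

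Second, $\va_0$ is a sum of $t_0$ such vectors. If $m\ge1$, then
$\va_0\ne\vzero$ rules out $t_0=0$, and the vanishing of the first $m-1$
coordinates of $\va_0$ rules out $1\le t_0\le m-1$. Therefore $t_0\ge m$,
which is also true for $m=0$.

Adding these inequalities, we obtain
\[
s=t_h\ge m+(k+1)h.
\]
Thus $h\le\lfloor(s-m)/(k+1)\rfloor$ for every type that occurs, and
summing over the types completes the proof. \qed

\section{Proof of Theorem~\ref{thm:paucity}}

\subsection{Cancelling common values}
As in~\cite[Section~4.1]{BOS}, we cancel pairs of equal entries on opposite
sides of~\eqref{eq:vinogradov} for as long as possible. After renumbering,
we are left with some $n\ge1$ and a solution to
\begin{equation}\label{eq:reduced}
\begin{gathered}
x_1^j+\ldots+x_n^j-y_1^j-\ldots-y_n^j=0,\qquad j=1,\ldots,k,\\
\{x_1,\ldots,x_n\}\cap\{y_1,\ldots,y_n\}=\varnothing.
\end{gathered}
\end{equation}
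Here $n\ge k+1$, since otherwise Newton's identities give
$\prod_{i=1}^n(T-x_i)=\prod_{i=1}^n(T-y_i)$. The positions and values of
the cancelled entries can be restored in $O(W^{s-n})$ ways.

\subsection{Concluding the proof}
Section~\ref{sec:order} does not use non-degeneracy, so it applies
to~\eqref{eq:reduced}, with the $2n$ vectors $(x_i,\ldots,x_i^k)$ and
$-(y_i,\ldots,y_i^k)$. Suppose that a subsum of these vectors vanishes. No
value occurs with both signs, so collecting equal terms gives a linear
relation with non-zero integer coefficients between vectors
$(z,\ldots,z^k)$ with distinct $z\in K^\ast$. By the Vandermonde
determinant, it has at least $k+1$ terms.

Hence again $t_r-t_{r-1}\ge k+1$, so $h\le 2n/(k+1)$
and~\eqref{eq:reduced} has $O(W^{2n/(k+1)})$ solutions. It remains to note
that, for $k+1\le n\le s$,
\[
s-n+\frac{2n}{k+1}=s-\frac{n(k-1)}{k+1}\le s-k+1,
\]
and to sum over $n$. \qed

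\section{Concluding remarks}

\subsection{Tightness}
The inequalities $t_0\ge m$ and $t_r-t_{r-1}\ge k+1$ indicate how to adapt
the example of~\cite[Section~7.1]{BOS} to any $0\le m\le k$ and
$s\ge m+k+1$. Put $h=\lfloor(s-m)/(k+1)\rfloor$ and write
$s=m+n_1+\ldots+n_h$ with all $n_r\ge k+1$. Let $\mu_n$ be the set of $n$th
roots of unity, with $\mu_0=\varnothing$. Take $a_{j,i}=1$ for $i\ge1$, and
\[
a_{j,0}=\sum_{\zeta\in\mu_m}\zeta^j,\qquad
\cW=\{2^e\zeta:~1\le e\le V,\ \zeta\in\mu_{s!}\}.
\]
This matrix has the prescribed value of $m$, and it is non-degenerate by
Newton's identities. For any $1\le e_1,\ldots,e_h\le V$, listing the
elements of $\mu_m,2^{e_1}\mu_{n_1},\ldots,2^{e_h}\mu_{n_h}$ gives a
solution. Thus $M_{\vA}(\cW)\ge V^h\gg W^h$ in a group of rank one.

\subsection{The Diophantine input}
For $k=m=1$ and $s=2$, Theorem~\ref{thm:main} asserts that the number of
solutions in $\Gamma$ to $\gamma_1g_1+\gamma_2g_2=1$ is bounded in terms of
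$\varrho$ alone. Up to the value of the constant, this is the case $n=2$ of
Lemma~\ref{lem:ESS}, see also~\cite{BS}. Any proof of
Theorem~\ref{thm:main} must therefore use, or reprove, a uniform bound for
unit equations.

\end{document}
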